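\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\ensuremath{(T_t)_{t\geq 0}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Dens}{Dens}
\newcommand{\lDens}{\underline{\Dens}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Frequently hypercyclic semigroups]{Frequently hypercyclic semigroups:\\
a short proof of the criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Frequent Hypercyclicity Criterion of Mangino and
Peris for strongly continuous semigroups. Vectors are measured by the supremum
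of the Ces\`aro means of the norm along their orbits. For this norm, the
property of visiting a ball with positive lower density can be kept under small
perturbations, and it can be created by adding an arbitrarily small periodic
point. The proof uses no separated sets of integers, no invariant measures and
no reduction to a single operator.
\end{abstract}

\maketitle

\section{Introduction}

The theory of hypercyclic $C_0$-semigroups goes back to Desch, Schappacher and
Webb \cite{DSW}. Its quantitative side, which asks how often an orbit returns
to each open set, began with the work of Bayart and Grivaux \cite{BG} on single
operators, and was carried over to semigroups by Badea and Grivaux \cite{BaG}.

Throughout, $X$ is a real or complex separable Banach space and $\mu$ is
Lebesgue measure. A vector $x\in X$ is \emph{frequently hypercyclic} for a
$C_0$-semigroup $\T$ on $X$ if, whenever $U\subseteq X$ is open and non-empty,
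\[
\lDens\{t\geq 0 : T_tx\in U\}
:=\liminf_{L\to\infty}\frac{\mu\{t\in[0,L] : T_tx\in U\}}{L}>0 .
\]
The semigroup is \emph{frequently hypercyclic} if it has such a vector. A
vector $x$ is \emph{periodic} if $T_dx=x$ for some $d>0$, and any such $d$ will
be called a period of $x$. For a single operator the definitions are the same,
with integer times and counting measure. An operator is \emph{chaotic} if it
has a dense orbit and a dense set of periodic points.

The standard test for operators is due to Bayart and Grivaux \cite{BG} and, in
the following form, to Bonilla and Grosse-Erdmann \cite{BGE}. We quote it only
for comparison.

\begin{proposition}\label{pr:op}
A bounded operator $T$ on $X$ is frequently hypercyclic provided that some
dense set $X_0\subseteq X$ carries a map $S:X_0\to X_0$ such that, for each
$y\in X_0$, we have $TSy=y$ and both $\sum_n T^ny$ and $\sum_n S^ny$ converge
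unconditionally.
\end{proposition}

Mangino and Peris \cite[Theorem 2.2]{MP} found the analogue for semigroups, in
which the two series become Pettis integrals. It is Theorem~\ref{th:main}
below. Their proof follows that of \cite{BGE}. It takes from there a
combinatorial lemma producing infinitely many mutually separated sets of
integers of positive lower density, and estimates the interactions in a series
indexed by these sets. It then shows that $x\mapsto\int_0^1T_tx\,dt$ has dense
range, and passes from $T_1$ to the semigroup. Separated sets also underlie the
criterion of He and Yin \cite{HY} for complex sectors. A second approach is
ergodic: Murillo-Arcila and Peris \cite{MAP} construct a strongly mixing
invariant measure of full support, to which Birkhoff's theorem can be applied
(see also \cite{Ag} for operators). A third line of work derives frequent
hypercyclicity from a rich supply of periodic points. It includes the
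specification properties of \cite{BMP,BMPR} and the criterion for operators of
Grivaux, Matheron and Menet \cite[Theorem 5.35]{GMM}, recently applied in
\cite{BM}.

Our purpose is to give a simpler proof of the theorem of Mangino and Peris. It
is closest to the third approach, to which we owe the idea of adding up
periodic vectors whose orbits are small for much of the time. Our periodic
vectors are essentially those used in \cite[Proposition 2.7]{MP} to obtain
chaos, shifted by half a period. The simplification comes from measuring them by
\[
\norm{x}_*:=\sup_{L>0}\frac1L\int_0^L\norm{T_tx}\,dt\in[0,+\infty].
\]
The triangle inequality for $\norm{\cdot}_*$ then replaces all the bookkeeping
of return times. Such suprema are familiar from the theory of absolutely
Ces\`aro bounded operators \cite{BBMP}. With $\limsup$ in place of $\sup$ one
gets the Besicovitch pseudometric, a standard tool for constructing generic
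points (see \cite{KLO}). We have not seen $\norm{\cdot}_*$ used to prove the
criterion.

The only outside results needed are the uniform boundedness principle and the
Orlicz--Pettis theorem. They give a standard tail estimate for Pettis
integrals, which is proved in the Appendix.

\section{The Frequent Hypercyclicity Criterion for semigroups}

Letting $L\to0$ shows that $\norm{x}\leq\norm{x}_*$. Hence, if
$\sum_k\norm{z_k}_*<+\infty$, then $\sum_kz_k$ converges in $X$, and
integration of $\norm{T_t\sum_kz_k}\leq\sum_k\norm{T_tz_k}$ gives
\begin{equation}\label{eq:sub}
\Big\lVert\sum_k z_k\Big\rVert_*\leq\sum_k\norm{z_k}_* .
\end{equation}

\begin{proposition}\label{pr:per}
Let $\T$ be a $C_0$-semigroup on $X$. Assume that for each non-empty open set
$U\subseteq X$ there are vectors $p_N$, $N\in[1,+\infty[$, such that
\begin{equation}\label{eq:P}
T_{2N}p_N=p_N,\qquad \lim_{N\to\infty}\norm{p_N}_*=0,\qquad
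T_Np_N\in U\ \text{ for all large }N.
\end{equation}
Then $\T$ is frequently hypercyclic.
\end{proposition}

\begin{proof}
Let the open balls $U_j=B(a_j,r_j)$, $j\geq1$, with $0<r_j\leq1$, form a base
of the topology of $X$. Put
\[
h_j(x):=\max\{0,\,r_j-\norm{x-a_j}\},\qquad
\Phi_j(x):=\liminf_{L\to\infty}\frac1L\int_0^Lh_j(T_tx)\,dt .
\]
Since $h_j\leq\chi_{U_j}$ and $h_j$ is $1$-Lipschitz, for all $x,x'\in X$ we
have
\begin{equation}\label{eq:lip}
\lDens\{t\geq0 : T_tx\in U_j\}\ \geq\ \Phi_j(x)\ \geq\
\Phi_j(x')-\norm{x-x'}_* .
\end{equation}
Moreover, $\Phi_j(x)>0$ if $x$ is periodic and its orbit meets $U_j$, because
$t\mapsto h_j(T_tx)$ is then continuous, periodic, non-negative and not
identically zero.

We define periodic points $x_j$ and numbers $c_j>0$ recursively, starting from
$x_0=0$ and $c_0=1$. Let $d$ be a period of $x_{j-1}$, and let $(p_N)$ satisfy
\eqref{eq:P} for $U=U_j-x_{j-1}$. Take for $N$ an integer multiple of $d$ so
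large that
\[
x_{j-1}+T_Np_N\in U_j\qquad\text{and}\qquad
\norm{p_N}_*\leq2^{-j}\min\{c_0,\dots,c_{j-1}\},
\]
and set $x_j:=x_{j-1}+p_N$. Then $T_{2N}x_j=x_j$ and $T_Nx_j\in U_j$, so that
$c_j:=\Phi_j(x_j)>0$.

By \eqref{eq:sub}, the sequence $(x_j)$ has a limit $x\in X$, and
$\norm{x-x_j}_*\leq\sum_{k>j}2^{-k}c_j\leq c_j/2$ for every $j\geq1$. Now
\eqref{eq:lip} gives $\lDens\{t\geq0 : T_tx\in U_j\}\geq c_j/2>0$.
\end{proof}

\begin{theorem}[Mangino and Peris]\label{th:main}
Let $\T$ be a $C_0$-semigroup on a separable Banach space $X$, let $X_0$ be a
dense subset of $X$, and let $S_t:X_0\to X$, $t>0$, be maps. Suppose that, for
each $y\in X_0$,
\begin{itemize}
\item[{\rm (i)}] $T_tS_ty=y$ and $T_tS_ry=S_{r-t}y$ whenever $r>t>0$;
\item[{\rm (ii)}] the function $t\mapsto T_ty$ is Pettis integrable on
$[0,+\infty[$;
\item[{\rm (iii)}] the function $t\mapsto S_ty$ is Pettis integrable on
$[0,+\infty[$.
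\end{itemize}
Then $\T$ is frequently hypercyclic.
\end{theorem}

\begin{proof}
Let $U$ be open and non-empty. We construct vectors $p_N$ satisfying
\eqref{eq:P}. Pick $y\in X_0\cap U$, and define $f(s):=T_sy$ for $s\geq0$ and
$f(s):=S_{-s}y$ for $s<0$. By (ii) and (iii), $f$ is Pettis integrable on $\R$.
By (i) and the semigroup law, $T_tf(s)=f(s+t)$ for $t\geq0$ and $s\in\R$.
Strong continuity provides $\delta\in\,]0,1]$ such that
$u:=\delta^{-1}\int_0^\delta T_sy\,ds\in U$. For measurable $E\subseteq\R$ and
for $r\geq0$, put
\[
m(E):=\frac1\delta\int_Ef(s)\,ds,\qquad
\omega(r):=\sup\big\{\norm{m(E)} : E\subseteq\{s:\abs{s}\geq r-1\}\big\}.
\]
Bounded operators commute with Pettis integrals, so $T_tm(E)=m(E+t)$. The
function $\omega$ is non-increasing. By Corollary~\ref{co:tail} it is bounded
and tends to $0$ at infinity, and therefore
$\eta_N:=\frac1N\int_0^N\omega(r)\,dr\to0$. For $N\geq1$ let
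\[
p_N:=m(E_N),\qquad\text{where}\quad
E_N:=\bigcup_{k\in\Z,\ k\text{ odd}}[kN,\,kN+\delta].
\]

Since $E_N+2N=E_N$, we have $T_{2N}p_N=p_N$. The set $E_N+N$ consists of
$[0,\delta]$ and a subset of $\{s:\abs{s}\geq2N-1\}$. Thus
$\norm{T_Np_N-u}\leq\omega(2N)$, and $T_Np_N\in U$ for large $N$.

It remains to estimate $\norm{p_N}_*$. If $0\leq t\leq2N$, then
$\abs{kN+t}\geq\abs{N-t}$ for every odd $k$, whence
\[
\norm{T_tp_N}=\norm{m(E_N+t)}\leq\omega(\abs{N-t}).
\]
For $L\leq N$ this gives
$\int_0^L\norm{T_tp_N}\,dt\leq\int_{N-L}^N\omega(r)\,dr\leq L\eta_N$, as
$\omega$ is non-increasing. For $L>N$, the interval $[0,L]$ is covered by
$\lceil L/(2N)\rceil\leq L/N$ periods of length $2N$, and each contributes at
most $2N\eta_N$ to the integral. Hence $\norm{p_N}_*\leq2\eta_N\to0$, and
Proposition~\ref{pr:per} applies.
\end{proof}

The proof of the criterion is now complete. The same argument recovers the
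conclusions of \cite{MP} about the individual operators $T_{t_0}$, which were
obtained there with the help of the discretization theorem of Conejero,
M\"uller and Peris \cite{CMP}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:main}, each operator $T_{t_0}$ with
$t_0>0$ is frequently hypercyclic and chaotic.
\end{corollary}

\begin{proof}
Let $M:=\sup_{0\leq s\leq t_0}\norm{T_s}$. For $z\in X$ and
$(k-1)t_0\leq t\leq kt_0$ we have $\norm{T_{kt_0}z}\leq M\norm{T_tz}$, so that
$\frac1n\sum_{k=1}^n\norm{T_{kt_0}z}\leq M\norm{z}_*$. Consequently
\[
\Psi_j(x):=\frac1M\liminf_{n\to\infty}\frac1n\sum_{k=1}^nh_j(T_{kt_0}x)
\]
satisfies $\Psi_j(x)\geq\Psi_j(x')-\norm{x-x'}_*$. It is a lower bound for the
lower density of $\{k\in\N : T_{kt_0}x\in U_j\}$, and it is positive if $x$ is
periodic for $T_{t_0}$ and its $T_{t_0}$-orbit meets $U_j$. The recursion in
Proposition~\ref{pr:per}, with $\Psi_j$ in place of $\Phi_j$ and with all
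periods taken in $t_0\N$, therefore yields a frequently hypercyclic vector for
$T_{t_0}$. Finally, for large $N\in t_0\N$, the vector $T_Np_N$ in \eqref{eq:P}
is a periodic point of $T_{t_0}$ lying in $U$.
\end{proof}

\begin{remark}
The frequently hypercyclic vectors of an operator form a meagre set \cite{BR},
which is usually taken to rule out category arguments. Nevertheless, the proof
of Proposition~\ref{pr:per} is a category argument for a finer topology. By
\eqref{eq:sub}, $\{x\in X : \norm{x}_*<+\infty\}$ is a Banach space for
$\norm{\cdot}_*$. Let $Z$ be the closure in it of the subspace of points having
an integer period. By \eqref{eq:P}, $Z$ is dense in $X$. Each set
$\{x\in Z : \Phi_j(x)>0\}$ is open in $Z$ by \eqref{eq:lip}, and dense in $Z$
by the recursive step. So the frequently hypercyclic vectors are residual in
$Z$.
\end{remark}

\begin{remark}
With sums in place of integrals, the argument also proves
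Proposition~\ref{pr:op}. One takes $f(n)=T^ny$ and $f(-n)=S^ny$ for $n\geq0$,
and sets
\[
m(E)=\sum_{n\in E}f(n),\qquad p_N=m(N+2N\Z),\qquad
\norm{x}_*=\sup_{n\geq1}\frac1n\sum_{k=0}^{n-1}\norm{T^kx}
\]
for $E\subseteq\Z$ and $N\in\N$. No averaging over $[0,\delta]$ is needed.
\end{remark}

\section{Appendix}

Here is what we have used about the Pettis integral. Measurability refers to
Lebesgue measure, and $X'$ is the dual of $X$.

\begin{definition}
Let $I\subseteq\R$ be an interval. A function $f:I\to X$ is \emph{Pettis
integrable} if $\varphi\circ f\in L^1(I)$ for all $\varphi\in X'$ and if, for
each measurable $E\subseteq I$, there is a vector $\int_Ef\in X$ with
$\varphi(\int_Ef)=\int_E\varphi\circ f\,d\mu$ for all $\varphi\in X'$.
\end{definition}

Testing against functionals shows that $T\int_Ef=\int_ET\circ f$ for every
bounded operator $T$ on $X$. By dominated convergence, the set function
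$E\mapsto\int_Ef$ is weakly countably additive. The following classical theorem
\cite[Corollary I.4.4]{DU} therefore applies to it.

\begin{theorem}[Orlicz--Pettis]\label{th:OP}
A weakly countably additive set function on a $\sigma$-algebra, with values in
a Banach space, is countably additive in norm.
\end{theorem}

The consequence below is standard; compare \cite[Corollary 4.4]{MP}.

\begin{corollary}\label{co:tail}
If $f:\R\to X$ is Pettis integrable, then the vectors $\int_Ef$ form a bounded
set, and
\[
\lim_{r\to\infty}\ \sup\Big\{\Big\lVert\int_Ef\Big\rVert :
E\subseteq\{s:\abs{s}\geq r\}\text{ measurable}\Big\}=0 .
\]
\end{corollary}

\begin{proof}
Boundedness follows from
$\abs{\varphi(\int_Ef)}\leq\norm{\varphi\circ f}_{L^1}$ and the uniform
boundedness principle. If the second assertion fails, there is $\varepsilon>0$
such that every set $\{s:\abs{s}\geq r\}$ contains some $E$ with
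$\norm{\int_Ef}>\varepsilon$. By Theorem~\ref{th:OP},
$\int_{E\cap[-n,n]}f\to\int_Ef$, so $E$ may be taken bounded. We can then
choose such sets $F_1,F_2,\dots$ successively so that they are pairwise
disjoint. The series $\sum_n\int_{F_n}f$ diverges, contrary to
Theorem~\ref{th:OP}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} K. Agneessens, \emph{Frequently hypercyclic random vectors},
arXiv:2204.10091.

\bibitem{BaG} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly
distributed sequences and linear dynamics}, Adv. Math. 211 (2007), 766--793.

\bibitem{BMP} S. Bartoll, F. Mart\'inez-Gim\'enez and A. Peris, \emph{Operators
with the specification property}, J. Math. Anal. Appl. 436 (2016), 478--488.

\bibitem{BMPR} S. Bartoll, F. Mart\'inez-Gim\'enez, A. Peris and F. Rodenas,
\emph{The specification property for $C_0$-semigroups}, arXiv:1601.07853.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators},
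Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{On the dynamics of composition
operators: supercyclicity, odometers and translations}, arXiv:2605.23736.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently
hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems 35 (2015),
691--709.

\bibitem{BBMP} T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris,
\emph{Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. 140 (2020),
187--206.

\bibitem{BGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic
operators and vectors}, Ergodic Theory Dynam. Systems 27 (2007), 383--404;
erratum, ibid. 29 (2009), 1993--1994.

\bibitem{CMP} J. A. Conejero, V. M\"uller and A. Peris, \emph{Hypercyclic
behaviour of operators in a hypercyclic $C_0$-semigroup}, J. Funct. Anal. 244
(2007), 342--348.

\bibitem{DSW} W. Desch, W. Schappacher and G. F. Webb, \emph{Hypercyclic and
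chaotic semigroups of linear operators}, Ergodic Theory Dynam. Systems 17
(1997), 793--819.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Math.
Surveys 15, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical
systems on Hilbert spaces: typical properties and explicit examples}, Mem.
Amer. Math. Soc. 269 (2021), no.~1315.

\bibitem{HY} S. He and Z. Yin, \emph{Frequently hypercyclic $C_0$-semigroups
indexed with complex sectors}, arXiv:2503.00542.

\bibitem{KLO} D. Kwietniak, M. {\L}\c{a}cka and P. Oprocha, \emph{Generic
points for dynamical systems with average shadowing}, arXiv:1603.04091.

\bibitem{MP} E. M. Mangino and A. Peris, \emph{Frequently hypercyclic
semigroups}, Studia Math. 202 (2011), 227--242. Statement numbers refer to
arXiv:1006.0605.

\bibitem{MAP} M. Murillo-Arcila and A. Peris, \emph{Strong mixing measures for
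$C_0$-semigroups}, arXiv:1303.0327.

\end{thebibliography}

\end{document}
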